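\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\def\Z{{\mathbb Z}} \def\T{{\mathbb T}}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ahat}{\widehat{A}}

\numberwithin{equation}{section}

\title[Traces and duality for allosteric actions]
    {Traces and duality for allosteric actions of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the tracial states on the crossed products of
Joseph's allosteric actions of the wreath products $\Z^d \wr
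\Lambda$, which solves a problem posed by Gardella. Each of
these crossed products is also the crossed product of an
explicit free minimal action of another group, and its traces
are the invariant measures of that action. Although Joseph's
actions are uniquely ergodic, the trace space is always the
Poulsen simplex. All the traces agree on $K_0$, so the algebras
do not have real rank zero. In an appendix we show that for
every minimal topologically free action of $\Z^d \wr \Z$, the
traces over an ergodic measure form either a point or the
Poulsen simplex.
\end{abstract}

\maketitle

\section{Introduction}
Actions of countable groups on compact spaces are one of the
main sources of simple $C^*$-algebras. By a theorem of Archbold
and Spielberg~\cite{as}, the reduced crossed product $C(X)
\rtimes \Gamma$ is simple whenever the action is minimal and
topologically free. To identify such an algebra by means of the
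classification programme one must know its $K$-theory and its
tracial states. For a free action the traces are just the
invariant probability measures on $X$. The same holds if the
action is essentially free, meaning that each nontrivial group
element fixes only a null set for each invariant measure.
Otherwise there are further traces, which come from the
stabilisers \cite{ktt, neshveyev}.

A minimal action which is topologically free but is not
essentially free for some invariant measure is called
\emph{allosteric}. The term is due to Joseph~\cite{joseph1},
who went on to construct the first allosteric actions of
amenable groups~\cite{joseph2}. His examples are profinite
actions on the Cantor set of wreath products $\Gamma = \Z^d \wr
\Lambda$, where $\Lambda$ is residually $p$-finite for
infinitely many primes $p$. Like all minimal profinite actions
they have exactly one invariant probability measure.

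These actions are not almost finite, and so they fall outside
the usual dynamical route to classification. For this reason
they have become test cases for the subject. Hirshberg and
Wu~\cite{hw} and Gardella, Geffen, Gesing, Kopsacheilis and
Naryshkin~\cite{gggkn} developed methods which show that crossed
products arising from Joseph's construction with $\Lambda$
amenable are nevertheless classifiable. That leaves the task of
finding their invariants. In his recent lecture notes Gardella
asks for an explicit computation of the trace space of the
crossed product for one of Joseph's actions
\cite[Problem~6.1.1]{gardella}.

In this paper we carry out the computation for all of the
actions in~\cite{joseph2}. Our main result is
Theorem~\ref{main}. It gives an isomorphism
\[
C(X) \rtimes \Gamma \cong C\big(Y \times (\T^d)^\Lambda\big) \rtimes (\Lambda \times D),
\]
where $Y$ is a profinite completion of $\Lambda$, the group $D$
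is a direct sum of finite cyclic groups, and the action on the
right is \emph{free} and minimal. The traces are therefore the
invariant measures of the second action, and we give a formula
for each of them. We then determine the trace space up to affine
homeomorphism: it is the Poulsen simplex. So the extreme traces
are dense, and every metrisable Choquet simplex occurs as a
closed face, even though $X$ carries a single invariant measure.
Finally we show that $K_0$ does not distinguish any two traces.
In particular, a simple crossed product of the Cantor set by an
amenable group need not have real rank zero. We do not compute
the $K$-groups themselves.

Several of our tools come from earlier work. Neshveyev
\cite{neshveyev} describes the traces on a groupoid
$C^*$-algebra in terms of measurable fields of traces on the
isotropy groups, and Lemma~\ref{theta} is a form of that
description adapted to our setting. Such a description does not
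by itself reveal the shape of the simplex. The isomorphism above
is a partial Fourier transform, in the spirit of the duality
theorem of Cuntz and Li~\cite{cl}. To obtain density of the
extreme traces we use the method by which Glasner and
Weiss~\cite{gw} proved that the invariant measures of a full
shift form the Poulsen simplex for groups without property~(T).
We apply it relative to the given measure on $X$, and then show
that it survives the passage from measures to traces. Poulsen
simplices have also been found among the invariant random
subgroups of lamplighter groups~\cite{bgk} and the traces of
free groups~\cite{osv}; those results do not concern simple
algebras.

Section~\ref{prelim} fixes notation and records the results that
we quote. In Section~\ref{actions} we describe Joseph's actions,
introduce their duals and state Theorem~\ref{main}. In
Section~\ref{duality} we establish the isomorphism and the
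formula for the traces. In Section~\ref{shape} we study the
traces over an ergodic measure for a general class of actions of
wreath products, and we finish that section by proving the main
theorem. The appendix deals with the case $\Lambda = \Z$. There
we write out one example in full, and show that the results of
Section~\ref{shape} apply to every minimal topologically free
action.

\section{Preliminaries}\label{prelim}

Throughout, groups which act are countable and discrete, the
spaces on which they act are compact and metrisable unless they
are given as probability spaces, and \emph{trace} means tracial
state.

\subsection{Crossed products and their traces}

Let $G$ act on $X$. We write $\Fix(g)$ for the set of points
fixed by $g$, and $M_G(X)$ for the set of invariant Borel
probability measures with the weak* topology. The action is
\emph{topologically free} if $\Fix(g)$ has empty interior for
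each $g \neq 1$. It is \emph{essentially free} for $\mu \in
M_G(X)$ if $\mu(\Fix(g)) = 0$ for each $g \neq 1$.

By $C(X) \rtimes G$ we always mean the reduced crossed product.
It is the closed span of elements $f u_g$ with $f \in C(X)$ and
$g \in G$, where $u_g f u_g^* = f \circ g^{-1}$. We write $T(C)$
for the set of traces of a unital $C^*$-algebra $C$. A trace on
$C(X) \rtimes G$ restricts on $C(X)$ to an invariant measure,
and for $\mu \in M_G(X)$ we put
\[
T_\mu := \Big\{ \tau \in T(C(X) \rtimes G) : \tau(f) = \int f \,d\mu \text{ for all } f \in C(X) \Big\}.
\]
The next lemma is standard. We include the proof because we use
the densities $\varphi_g$ later.

\begin{lemma}\label{density}
Let $\mu \in M_G(X)$ and $\tau \in T_\mu$. For each $g \in G$
there exists $\varphi_g \in L^\infty(X, \mu)$, vanishing off
$\Fix(g)$, such that $\tau(f u_g) = \int f \varphi_g \,d\mu$ for
all $f \in C(X)$.
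\end{lemma}
\begin{proof}
Write $f = f_1 f_2$ with $f_1, f_2$ continuous and $|f_1|^2 =
|f_2|^2 = |f|$. The Cauchy--Schwarz inequality gives $|\tau(f
u_g)| \le \int |f| \,d\mu$, so $\varphi_g$ exists. Suppose that
$U$ is open with $gU \cap U = \emptyset$, and that $h \ge 0$ is
continuous and supported in $U$. Then
\[
\tau(h u_g) = \tau(h^{1/2} u_g h^{1/2}) = \tau\big(h^{1/2} (h^{1/2} \circ g^{-1}) u_g\big) = 0.
\]
Hence $\varphi_g = 0$ almost everywhere on $U$. Countably many
such sets cover the complement of $\Fix(g)$.
\end{proof}

\begin{remark}\label{free}
The set $T_\mu$ always contains the trace which sends $f u_g$ to
$0$ for $g \neq 1$. If the action is essentially free for $\mu$,
then by Lemma~\ref{density} it contains nothing else. So for a
free action, restriction to $C(X)$ is an affine homeomorphism of
$T(C(X) \rtimes G)$ onto $M_G(X)$.
\end{remark}

\subsection{Simplices and property~(T)}

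When nonempty, $M_G(X)$ and $T(C(X) \rtimes G)$ are metrisable
Choquet simplices, and so are their nonempty closed faces. The
extreme points of $M_G(X)$ are the ergodic measures. In
particular, if $\mu$ is ergodic then $T_\mu$ is a closed face of
the trace simplex.

A simplex is a \emph{Bauer simplex} if its extreme points form a
closed set. Lindenstrauss, Olsen and Sternfeld~\cite{los} proved
that up to affine homeomorphism there is exactly one metrisable
Choquet simplex which has more than one point and whose extreme
points are dense. This is the \emph{Poulsen simplex}. They also
proved that every metrisable Choquet simplex is affinely
homeomorphic to one of its closed faces.

We need two results about Kazhdan's property~(T). Recall that
the product of a weakly mixing probability-measure-preserving
action with an ergodic one is ergodic.

\begin{theorem}[{\cite{cw}; see also \cite{gw} and \cite[Section~6.3]{bhv}}]\label{cw}
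Suppose that $\Lambda$ does not have property~(T). Then there
are a weakly mixing measure-preserving action of $\Lambda$ on a
standard probability space $(W, \omega)$ and measurable sets
$W_n \subseteq W$ such that $\omega(W_n) = 1/2$ for all $n$ and
$\omega(\lambda W_n \mathbin{\triangle} W_n) \to 0$ for each
$\lambda \in \Lambda$.
\end{theorem}

\begin{theorem}[\cite{gw}]\label{gw}
Suppose that $\Lambda$ has property~(T) and acts on a compact
metrisable space $K$. Then the ergodic measures form a closed
subset of $M_\Lambda(K)$.
\end{theorem}

\subsection{Wreath products}

Fix a countable abelian group $B$ and a group $\Lambda$. Let $A$
be the additive group of finitely supported functions $a :
\Lambda \to B$, on which $\Lambda$ acts by $(\lambda \cdot
a)(\kappa) = a(\lambda^{-1}\kappa)$. The wreath product is
$\Gamma = B \wr \Lambda := A \rtimes \Lambda$. We regard $A$ and
$\Lambda$ as subgroups, so each element of $\Gamma$ has a unique
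expression $a\lambda$, and $\lambda a \lambda^{-1} = \lambda
\cdot a$.

We identify the dual group $\Ahat$ with $\widehat{B}^\Lambda$,
and write $\chi_\kappa$ for the coordinate of $\chi \in \Ahat$
at $\kappa \in \Lambda$. We write $1$ for the trivial character.
The group $\Lambda$ acts on $\Ahat$ by $(\lambda\chi)(a) =
\chi(\lambda^{-1} \cdot a)$, that is, $(\lambda\chi)_\kappa =
\chi_{\lambda^{-1}\kappa}$. We regard any action of $\Lambda$ as
an action of $\Gamma$ in which $A$ acts trivially.

\section{Joseph's actions, their duals, and the main theorem}\label{actions}

In this section $B = \Z^d$ with $d \ge 1$, and $\Lambda$ is
infinite. We present Joseph's construction in coordinates which
suit our purpose, and with slightly weaker hypotheses than his.

\begin{defn}\label{datum}
For each $j \ge 1$ let $p_j$ be a prime, let $\Lambda_j$ be a
normal subgroup of finite index in $\Lambda$, and let $E_j$ be a
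nonempty subset of $Q_j := \Lambda/\Lambda_j$. Define
\[
A_j := \Big\{ a \in A : \sum_{\kappa \in e} a(\kappa) \in p_j\Z^d \text{ for every coset } e \in E_j \Big\}.
\]
This subgroup is invariant under $\Lambda_j$, so $\Gamma_j :=
A_j \rtimes \Lambda_j$ is a subgroup of finite index in
$\Gamma$. We call $(p_j, \Lambda_j, E_j)_{j \ge 1}$ a
\emph{Joseph datum} if the $p_j$ are distinct and
\begin{enumerate}
\item[(J1)] $\bigcap_j \Gamma_j = \{1\}$; and
\item[(J2)] $\sum_j |E_j|/|Q_j| < \infty$.
\end{enumerate}
The associated \emph{Joseph action} is the action of $\Gamma$ on
$\varprojlim_m \Gamma/(\Gamma_1 \cap \dots \cap \Gamma_m)$.
\end{defn}

\begin{remark}\label{noT}
The actions in~\cite{joseph2} arise from data in which each
$Q_j$ is a $p_j$-group. In that case $\Lambda$ does not have
property~(T). Indeed, (J2) shows that $Q_j$ is nontrivial for
large $j$, so $\Lambda$ maps onto $\Z/p_j\Z$ for infinitely many
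primes, whereas a group with property~(T) has finite
abelianisation.

Joseph's argument provides a datum in our sense for any infinite
residually finite $\Lambda$. List the nontrivial elements of
$\Gamma$ as $a_j\lambda_j$. Choose $\Lambda_j$ of index greater
than $2^j(|\supp a_j| + 1)$ so that it separates the points of
$\supp a_j$, and omits $\lambda_j$ if $\lambda_j \ne 1$. Let
$E_j$ consist of the cosets which meet $\supp a_j \cup \{1\}$,
and let $p_j$ be a new prime exceeding the absolute values of
the entries of $a_j$. Then $a_j\lambda_j \notin \Gamma_j$.
\end{remark}

Fix a Joseph datum. Let $Y$ be the closure of the image of
$\Lambda$ in the compact group $\prod_j Q_j$; the group
$\Lambda$ acts minimally on $Y$ by left translation. Let $V_j$
be the group of functions $E_j \to (\Z/p_j\Z)^d$, and put $V :=
\prod_j V_j$. Define $\sigma : Y \times A \to V$ by
\[
\sigma(y, a)_j(e) := \sum_{\kappa \in y_j e} a(\kappa) \pmod{p_j}
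    \qquad\text{for $e \in E_j$.}
\]
Then $\sigma$ is continuous in $y$ and additive in $a$, and
\begin{equation}\label{equiv}
\sigma(\lambda y, \lambda \cdot a) = \sigma(y, a).
\end{equation}
It follows that $\Gamma$ acts on $X := Y \times V$ by
\[
\lambda(y, v) := (\lambda y, v) \qquad\text{and}\qquad a(y, v) := \big(y, v + \sigma(y, a)\big).
\]
Let $\mu$ be the product of the Haar measures of $Y$ and $V$.
The following lemma recovers the properties that Joseph
established.

\begin{lemma}\label{model}
With notation as above:
\begin{enumerate}
\item for each $y \in Y$ and $m \ge 1$, the map $a \mapsto
    (\sigma(y,a)_j)_{j \le m}$ takes $A$ onto $V_1 \times \dots
    \times V_m$;
\item the action on $X$ is conjugate to the Joseph action, it is
    minimal and topologically free, and $M_\Gamma(X) = \{\mu\}$;
    and
\item $\Lambda$ acts freely on $Y$, so that $\Fix(\gamma) =
    \emptyset$ for $\gamma \notin A$, but $\mu(\Fix(a)) > 0$ for
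    some nonzero $a \in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For fixed $j$ the cosets $y_j e$ are disjoint, so the image
projects onto each $V_j$. The orders of these groups are
pairwise coprime, so the image is the whole product.

(2) Let $X_m$ be the finite quotient of $X$ obtained by keeping
the coordinates $y_j, v_j$ with $j \le m$. By~(1), $\Gamma$ acts
transitively on $X_m$. The stabiliser of the image of $(1, 0)$
is $\Gamma_1 \cap \dots \cap \Gamma_m$. Since $X = \varprojlim
X_m$, this gives the conjugacy and minimality. An invariant
measure is uniform on each $X_m$, and so equals $\mu$. By~(J1)
the points of the dense orbit of $(1,0)$ have trivial
stabilisers, so the action is topologically free.

(3) Condition~(J1) implies that $\bigcap_j \Lambda_j = \{1\}$,
which gives the first assertion. By~(J2) there exists $m$ with
$\sum_{j > m} |E_j|/|Q_j| < 1$. Let $a$ be supported at $1 \in
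\Lambda$, with value $(p_1 \cdots p_m, 0, \dots, 0)$. Then
$\sigma(y,a)_j = 0$ if $j \le m$, and also if $y_j^{-1} \notin
E_j$. Each $y_j$ is uniformly distributed on $Q_j$, so
$\mu(\Fix(a)) \ge 1 - \sum_{j > m} |E_j|/|Q_j| > 0$.
\end{proof}

\begin{defn}\label{dual}
Let $D := \widehat{V} = \bigoplus_j \widehat{V}_j$. For $\xi \in
D$ and $y \in Y$ define $\xi_y \in \Ahat$ by $\xi_y(a) :=
\xi(\sigma(y,a))$. The \emph{dual action} is the action of
$\Lambda \times D$ on
\[
Z := Y \times \Ahat = Y \times (\T^d)^\Lambda
\]
given by $\lambda(y, \chi) := (\lambda y, \lambda\chi)$ and
$\xi(y, \chi) := (y, \xi_y \chi)$.
\end{defn}

The map $y \mapsto \xi_y$ is locally constant, and \eqref{equiv}
says that $\xi_{\lambda y} = \lambda \xi_y$. So these formulas
do define commuting actions by homeomorphisms. For $\xi \in D$
let $w_\xi \in C(X)$ be the function $(y,v) \mapsto \xi(v)$. The
elements $g w_\xi u_{a\lambda}$ with $g \in C(Y)$ span a dense
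subspace of $C(X) \rtimes \Gamma$.

\begin{theorem}\label{main}
Let $\Gamma = \Z^d \wr \Lambda$ act on $X$ by a Joseph action.
\begin{enumerate}
\item The dual action is free and minimal, and $C(X) \rtimes
    \Gamma \cong C(Z) \rtimes (\Lambda \times D)$.
\item There is an affine homeomorphism $\nu \mapsto \tau_\nu$ of
    $M_{\Lambda \times D}(Z)$ onto $T(C(X) \rtimes \Gamma)$ such
    that
    \begin{equation}\label{formula}
    \tau_\nu(g w_\xi u_{a\lambda}) =
    \begin{cases}
    \int_Z g(y) \chi(a) \,d\nu(y, \chi) & \text{if $\xi = 1$ and $\lambda = 1$} \\
    0 & \text{otherwise.}
    \end{cases}
    \end{equation}
\item If $\Lambda$ does not have property~(T), then $T(C(X)
    \rtimes \Gamma)$ is the Poulsen simplex. This applies
    whenever $\Lambda$ is amenable, and to all the actions
    in~\cite{joseph2}. If $\Lambda$ has property~(T), then
    $T(C(X) \rtimes \Gamma)$ is a Bauer simplex with more than
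    one point.
\item All traces of $C(X) \rtimes \Gamma$ induce the same state
    on $K_0(C(X) \rtimes \Gamma)$, and $C(X) \rtimes \Gamma$
    does not have real rank zero.
\end{enumerate}
\end{theorem}

We prove the theorem over the next two sections.

\section{Consequences of duality}\label{duality}

Here we exchange the roles of $A$ and $D$, keeping the notation
of Section~\ref{actions}. For $a \in A$ write $\hat a \in C(Z)$
for the function $(y, \chi) \mapsto \chi(a)$. We denote the
canonical unitaries of $C(Z) \rtimes (\Lambda \times D)$ by
$s_\lambda$ and $s_\xi$.

\begin{theorem}\label{iso}
There is an isomorphism $\Psi : C(X) \rtimes \Gamma \to C(Z)
\rtimes (\Lambda \times D)$ which is the identity on $C(Y)$ and
satisfies
\[
\Psi(w_\xi) = s_\xi^*, \qquad \Psi(u_a) = \hat a \qquad\text{and}\qquad \Psi(u_\lambda) = s_\lambda.
\]
The formula~\eqref{formula} defines an affine homeomorphism of
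$M_{\Lambda \times D}(Z)$ onto $T(C(X) \rtimes \Gamma)$.
\end{theorem}

The second assertion rests on the following lemma.

\begin{lemma}\label{freemin}
The dual action is free and minimal.
\end{lemma}
\begin{proof}
Suppose that $(\lambda, \xi)$ fixes $(y, \chi)$. Then $\lambda y
= y$, so $\lambda = 1$ by Lemma~\ref{model}(3), and hence $\xi_y
= 1$. The character $\xi$ factors through some $V_1 \times \dots
\times V_m$, so Lemma~\ref{model}(1) forces $\xi = 1$.

Now let $F \subseteq Z$ be closed, invariant and nonempty. Its
projection to $Y$ is all of $Y$, so $F$ meets $\{1\} \times
\Ahat$. The annihilator in $A$ of the subgroup $\{\xi_1 : \xi
\in D\}$ of $\Ahat$ is $\{a : \sigma(1, a) = 0\} = \bigcap_j
A_j$, which is trivial by~(J1). So this subgroup is dense, and
$F$ contains $\{1\} \times \Ahat$. The $\Lambda$-translates of
this set have dense union, so $F = Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
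We first compare $C(X) \rtimes A$ with $C(Z) \rtimes D$. As $A$
and $D$ are abelian, these coincide with the full crossed
products. For $\xi \in D$ and $a \in A$, let $c_{\xi,a} \in
C(Y)$ be the function $y \mapsto \xi_y(a)$.

We have $C(X) = C(Y) \otimes C^*(D)$ and $w_\xi \circ a^{-1} =
\overline{c_{\xi,a}}\, w_\xi$. So $C(X) \rtimes A$ is the
universal $C^*$-algebra generated by a central unital copy of
$C(Y)$ and unitary representations $w$ of $D$ and $u$ of $A$
subject to
\begin{equation}\label{weyl}
w_\xi u_a w_\xi^* = c_{\xi,a} u_a.
\end{equation}
Likewise $C(Z) = C(Y) \otimes C^*(A)$ and $\hat a \circ \xi =
c_{\xi,a} \hat a$. So $C(Z) \rtimes D$ is the universal
$C^*$-algebra generated by a central unital copy of $C(Y)$ and
unitary representations $\xi \mapsto s_\xi^*$ and $a \mapsto
\hat a$ subject to $s_\xi^* \hat a s_\xi = c_{\xi,a} \hat a$.
This is the relation~\eqref{weyl}. Hence there is an isomorphism
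$\Psi_0 : C(X) \rtimes A \to C(Z) \rtimes D$ with the stated
values on $C(Y)$, the $w_\xi$ and the $u_a$.

Conjugation by $u_\lambda$ sends $g \in C(Y)$ to $g \circ
\lambda^{-1}$, fixes each $w_\xi$ and sends $u_a$ to $u_{\lambda
\cdot a}$. Conjugation by $s_\lambda$ sends $g$ to $g \circ
\lambda^{-1}$, fixes each $s_\xi$ and sends $\hat a$ to
$\widehat{\lambda \cdot a}$. So $\Psi_0$ is
$\Lambda$-equivariant, and it induces an isomorphism
\[
C(X) \rtimes \Gamma = (C(X) \rtimes A) \rtimes \Lambda
    \cong (C(Z) \rtimes D) \rtimes \Lambda = C(Z) \rtimes (\Lambda \times D).
\]
This is $\Psi$.

By Lemma~\ref{freemin} and Remark~\ref{free}, the traces of
$C(Z) \rtimes (\Lambda \times D)$ correspond affinely and
homeomorphically to the measures $\nu \in M_{\Lambda \times
D}(Z)$. Since $\Psi(g w_\xi u_{a\lambda}) = g s_\xi^* \hat a
s_\lambda$, composing the trace of $\nu$ with $\Psi$
gives~\eqref{formula}.
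\end{proof}

\section{Consequences of allostery}\label{shape}

We now determine the shape of the trace simplex. The argument
does not use the particular form of Joseph's actions. So until
the proof of Theorem~\ref{main}, $B$ is any countable abelian
group, $\Gamma = B \wr \Lambda$ acts on an arbitrary $X$, and
$\mu \in M_\Gamma(X)$ is an ergodic measure such that
\begin{equation}\label{base}
\mu(\Fix(\gamma)) = 0 \quad\text{for every $\gamma \in \Gamma \setminus A$.}
\end{equation}

\begin{theorem}\label{poulsen}
Suppose that $\Lambda$ does not have property~(T) and that $\mu$
is ergodic and satisfies~\eqref{base}. Then the following are
equivalent.
\begin{enumerate}
\item The action is not essentially free for $\mu$.
\item $T_\mu$ has more than one point.
\item $T_\mu$ is the Poulsen simplex.
\end{enumerate}
\end{theorem}

The main step is $(2) \Rightarrow (3)$. We realise $T_\mu$ as a
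quotient of a simplex of measures in which we are free to cut
and paste configurations. Let $\Gamma$ act diagonally on $X
\times \Ahat$, and put
\[
M_\mu := \{ \nu \in M_\Gamma(X \times \Ahat) : \text{the projection of $\nu$ to $X$ is $\mu$} \}.
\]
This is a closed face of $M_\Gamma(X \times \Ahat)$, so its
extreme points are its ergodic members. Our first lemma is valid
for every action of $\Gamma$, and makes no reference to $\mu$.

\begin{lemma}\label{build}
For each $\nu \in M_\Gamma(X \times \Ahat)$ there is a trace
$\Theta(\nu)$ on $C(X) \rtimes \Gamma$ such that $\Theta(\nu)(f
u_\gamma) = 0$ for $\gamma \notin A$, and
\begin{equation}\label{thetaeq}
\Theta(\nu)(f u_a) = \int_{\Fix(a) \times \Ahat} f(x) \chi(a) \,d\nu(x, \chi)
    \qquad\text{for $a \in A$.}
\end{equation}
\end{lemma}
\begin{proof}
Fix $(x, \chi)$. The formulas $f \delta_z = f(z)\delta_z$ and
$u_a \delta_z = \chi(a)\delta_{az}$ define a representation of
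$C(X) \rtimes A$ on $\ell^2(Ax)$. The vector state of $\delta_x$
sends $f u_a$ to $f(x)\chi(a)$ if $ax = x$, and to $0$
otherwise. Compose this state with the canonical conditional
expectation of $C(X) \rtimes \Gamma$ onto $C(X) \rtimes A$, and
integrate over $\nu$. The result is a state $\Theta(\nu)$ with
the required values.

For $h \in C(X)$ we have $h \circ a^{-1} = h$ on $\Fix(a)$. So
$\Theta(\nu)$ takes the same value on $h f u_\gamma$ and $f
u_\gamma h$ for every $\gamma$. Next let $\gamma = b\lambda$.
Then $u_\gamma f u_a u_\gamma^* = (f \circ \gamma^{-1})
u_{\lambda \cdot a}$. Moreover $\Fix(\lambda \cdot a) =
\gamma\Fix(a)$ and $(\gamma\chi)(\lambda \cdot a) = \chi(a)$.
Since $\nu$ is invariant and $A$ is normal, $\Theta(\nu)$ is
invariant under conjugation by $u_\gamma$. Thus the centraliser
of $\Theta(\nu)$ contains the generators, and $\Theta(\nu)$ is a
trace.
\end{proof}

\begin{lemma}\label{theta}
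The map $\Theta$ restricts to a continuous affine surjection
$M_\mu \to T_\mu$. The extreme points of $T_\mu$ are precisely
the images of the ergodic members of $M_\mu$.
\end{lemma}
\begin{proof}
Clearly $\Theta$ is affine and maps $M_\mu$ into $T_\mu$. For $h
\in L^1(X, \mu)$, $a \in A$ and $\nu \in M_\mu$ we have
\begin{equation}\label{l1}
\Big| \int h(x) \chi(a) \,d\nu \Big| \le \int |h| \,d\mu.
\end{equation}
Approximating $h$ by continuous functions, we see that $\nu
\mapsto \int h(x)\chi(a)\,d\nu$ is continuous on $M_\mu$. Taking
$h = f 1_{\Fix(a)}$ shows that $\Theta$ is continuous on
$M_\mu$.

For surjectivity, fix $\tau \in T_\mu$ and choose Borel
representatives of the densities $\varphi_a$ of
Lemma~\ref{density}. If $b = \sum_k c_k u_{a_k}$ is a finite
linear combination and $f \ge 0$, then
\[
\int f \sum_{k,l} \overline{c_k} c_l\, \varphi_{a_l - a_k} \,d\mu
    = \tau(f b^* b) = \tau(f^{1/2} b^* b f^{1/2}) \ge 0.
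\]
There are only countably many $b$ whose coefficients have
rational real and imaginary parts. Hence for almost every $x$
the function $a \mapsto \varphi_a(x)$ is positive definite and
takes the value $1$ at $0$. By Bochner's theorem it is the
Fourier transform of a probability measure $\nu_x$ on $\Ahat$,
which depends measurably on $x$. The measure $\nu := \int
\delta_x \times \nu_x \,d\mu(x)$ satisfies
\[
\int f(x)\chi(a) \,d\nu = \tau(f u_a) \qquad\text{for all $f \in C(X)$ and $a \in A$.}
\]
These integrals determine $\nu$, and $\tau$ is invariant under
conjugation by each $u_\gamma$, so $\nu \in M_\mu$. Since
$\varphi_a$ vanishes off $\Fix(a)$, we have $\Theta(\nu)(f u_a)
= \tau(f u_a)$. For $\gamma \notin A$, Lemma~\ref{density}
and~\eqref{base} give $\tau(f u_\gamma) = 0$. So $\Theta(\nu) =
\tau$.

To treat extreme points, let $\mathcal{F}$ be the linear span of
the functions
\[
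(x, \chi) \mapsto h(x) 1_{\Fix(a)}(x) \chi(a),
\]
where $a \in A$ and $h$ is a bounded Borel function on $X$.
Since $\Fix(a) \cap \Fix(b) \subseteq \Fix(a + b)$ and $\Fix(-a)
= \Fix(a)$, this is a unital $*$-algebra. It is
$\Gamma$-invariant, and hence so is the $\sigma$-algebra
$\mathcal{B}$ which it generates. By~\eqref{thetaeq}
and~\eqref{l1}, two members of $M_\mu$ have the same image under
$\Theta$ if and only if they agree on $\mathcal{F}$. By the
monotone class theorem, this happens if and only if they agree
on $\mathcal{B}$.

Suppose that $\nu \in M_\mu$ is ergodic and that $\Theta(\nu) =
(\tau_1 + \tau_2)/2$ with $\tau_1, \tau_2 \in T_\mu$. Choose
$\nu_1, \nu_2 \in M_\mu$ with $\Theta(\nu_k) = \tau_k$. Then
$\nu = (\nu_1 + \nu_2)/2$ on $\mathcal{B}$. So
$\nu_1|_{\mathcal{B}}$ has a $\mathcal{B}$-measurable density
with respect to $\nu|_{\mathcal{B}}$. Both measures are
invariant, so the density is invariant $\nu$-almost everywhere,
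and by ergodicity it equals $1$. Thus $\nu_1$ and $\nu$ agree on
$\mathcal{B}$, and $\tau_1 = \Theta(\nu)$. Hence $\Theta(\nu)$
is extreme.

Conversely, if $\tau \in T_\mu$ is extreme, then its preimage is
a nonempty closed face of $M_\mu$. It therefore contains an
extreme point of $M_\mu$.
\end{proof}

The next lemma is the argument of~\cite{gw}, carried out over
the base $(X, \mu)$.

\begin{lemma}\label{patch}
If $\Lambda$ does not have property~(T), then the ergodic
measures are dense in $M_\mu$.
\end{lemma}
\begin{proof}
Fix ergodic $\nu_1, \nu_2 \in M_\mu$. Consider the invariant
probability measures on $X \times \Ahat \times \Ahat$ whose two
projections to $X \times \Ahat$ are $\nu_1$ and $\nu_2$. The
relatively independent joining over $\mu$ is one such measure.
Since $\nu_1$ and $\nu_2$ are ergodic, these measures form a
closed face of $M_\Gamma(X \times \Ahat \times \Ahat)$. So one
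of them, say $\rho$, is ergodic.

Take $(W, \omega)$ and $W_n$ as in Theorem~\ref{cw}. The action
of $\Gamma$ on $W$ through $\Lambda$ is weakly mixing, so $\rho
\times \omega$ is ergodic. Define $\Phi_n : X \times \Ahat
\times \Ahat \times W \to X \times \Ahat$ by $\Phi_n(x, \chi',
\chi'', z) := (x, \chi)$, where
\[
\chi_\kappa :=
\begin{cases}
\chi'_\kappa & \text{if $z \in \kappa W_n$} \\
\chi''_\kappa & \text{otherwise.}
\end{cases}
\]
We have $\lambda z \in \kappa W_n$ if and only if $z \in
\lambda^{-1}\kappa W_n$, so $\Phi_n$ is $\Gamma$-equivariant.
Hence $\eta_n := (\Phi_n)_*(\rho \times \omega)$ is an ergodic
member of $M_\mu$.

Fix $f \in C(X)$ and a nonzero $a \in A$. Let $W_n'$ be the
intersection of the finitely many sets $\kappa W_n$ with $\kappa
\in \supp a$, and let $W_n''$ be the complement of their union.
Then $\omega(W_n')$ and $\omega(W_n'')$ both tend to $1/2$. We
have $\chi(a) = \chi'(a)$ when $z \in W_n'$, and $\chi(a) =
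\chi''(a)$ when $z \in W_n''$. Therefore
\[
\int f(x)\chi(a) \,d\eta_n \to \frac12 \int f(x)\chi(a) \,d\nu_1 + \frac12 \int f(x)\chi(a) \,d\nu_2.
\]
This also holds for $a = 0$, so $\eta_n \to (\nu_1 + \nu_2)/2$.

It follows that the closure of the set of ergodic members of
$M_\mu$ contains the midpoint of any two of its points, and so
is convex. By the Krein--Milman theorem it is all of $M_\mu$.
\end{proof}

\begin{remark}\label{two}
Suppose that the action is not essentially free for $\mu$.
By~\eqref{base} there is a nonzero $a \in A$ with $\mu(\Fix(a))
> 0$. Let $m$ be Haar measure on $\Ahat$. Then $\Theta(\mu
\times \delta_1)(u_a) = \mu(\Fix(a))$, whereas $\Theta(\mu
\times m)(u_a) = 0$. So $T_\mu$ has more than one point, whether
or not $\Lambda$ has property~(T).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{poulsen}]
Remark~\ref{two} gives $(1) \Rightarrow (2)$, and
Remark~\ref{free} gives $(2) \Rightarrow (1)$. The implication
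$(3) \Rightarrow (2)$ is part of the definition. For $(2)
\Rightarrow (3)$, Lemmas \ref{theta}~and~\ref{patch} show that
the extreme points of the metrisable Choquet simplex $T_\mu$ are
dense in it.
\end{proof}

\subsection{The pairing with $K$-theory}

When $B = \Z^d$, every point of $\Ahat$ can be joined to the
trivial character by a path, in a way which is measurable and
commutes with $\Lambda$. We use this to deform the traces.

\begin{prop}\label{pairing}
Suppose that $B = \Z^d$ and that $\mu$ is ergodic and
satisfies~\eqref{base}. Then all members of $T_\mu$ induce the
same state on $K_0(C(X) \rtimes \Gamma)$. If the action is not
essentially free for $\mu$, then $C(X) \rtimes \Gamma$ does not
have real rank zero.
\end{prop}
\begin{proof}
Fix $\tau \in T_\mu$, and use Lemma~\ref{theta} to write $\tau =
\Theta(\nu)$ with $\nu \in M_\mu$. Let $K := ([0,1]^d)^\Lambda$
with the shift action of $\Lambda$, and for $k \in K$ and $a \in
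A$ put $\langle k, a \rangle := \sum_\kappa k(\kappa) \cdot
a(\kappa)$. Applying the inverse of the bijection $[0,1) \to
\T$, $r \mapsto e^{2\pi i r}$ in each coordinate gives an
equivariant Borel map $\theta : \Ahat \to K$ such that $\chi(a)
= e^{2\pi i \langle \theta(\chi), a \rangle}$. So $\tilde\nu :=
(\id \times \theta)_*\nu$ is an invariant measure on $\tilde X
:= X \times K$.

The fixed set of $a \in A$ in $\tilde X$ is $\Fix(a) \times K$.
Lemma~\ref{build}, applied to $\tilde X$ and the measure
$\tilde\nu \times \delta_1$, gives a trace $\tilde\tau$ on
$C(\tilde X) \rtimes \Gamma$ such that $\tilde\tau(F u_\gamma) =
0$ for $\gamma \notin A$, and
\[
\tilde\tau(F u_a) = \int_{\Fix(a) \times K} F \,d\tilde\nu \qquad\text{for $a \in A$.}
\]

For $t \in [0,1]$ define unitaries $c_t(a\lambda) \in C(\tilde
X)$ by $c_t(a\lambda)(x, k) := e^{2\pi i t \langle k, a
\rangle}$. Since $\langle \lambda^{-1} k, a \rangle = \langle k,
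\lambda \cdot a \rangle$, we have the cocycle identity
\[
c_t(\gamma\gamma') = c_t(\gamma) \big(c_t(\gamma') \circ \gamma^{-1}\big).
\]
So there is an automorphism $\alpha_t$ of $C(\tilde X) \rtimes
\Gamma$ which fixes $C(\tilde X)$ and sends $u_\gamma$ to
$c_t(\gamma) u_\gamma$. (In a regular representation it is
implemented by the diagonal unitary whose entry at $\gamma$ is
$c_t(\gamma) \circ \gamma$.) Each $t \mapsto c_t(\gamma)$ is
norm-continuous, so $t \mapsto \alpha_t$ is point-norm
continuous.

Let $\iota : C(X) \rtimes \Gamma \to C(\tilde X) \rtimes \Gamma$
be the natural inclusion. Then
\[
\tilde\tau\big(\alpha_t(\iota(f u_a))\big)
    = \int_{\Fix(a) \times \Ahat} f(x) e^{2\pi i t \langle \theta(\chi), a \rangle} \,d\nu(x, \chi).
\]
Hence $\tilde\tau \circ \alpha_1 \circ \iota = \tau$ and
$\tilde\tau \circ \alpha_0 \circ \iota = \Theta(\mu \times
\delta_1)$. Homotopic homomorphisms induce the same map on
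$K_0$, so $\tau$ and $\Theta(\mu \times \delta_1)$ induce the
same state. The latter does not depend on $\tau$.

In a $C^*$-algebra of real rank zero the projections span a
dense subspace, so two traces which agree on $K_0$ are equal.
The last assertion therefore follows from Remark~\ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to the notation of Section~\ref{actions}. Statements
(1)~and~(2) are Lemma~\ref{freemin} and Theorem~\ref{iso}. By
Lemma~\ref{model}, $\mu$ is the only invariant measure on $X$.
So $\mu$ is ergodic, $T(C(X) \rtimes \Gamma) = T_\mu$ and $M_\mu
= M_\Gamma(X \times \Ahat)$. The same lemma shows
that~\eqref{base} holds and that the action is not essentially
free for $\mu$. Hence Proposition~\ref{pairing} gives~(4).

If $\Lambda$ does not have property~(T), then
Theorem~\ref{poulsen} shows that $T_\mu$ is the Poulsen simplex.
Infinite amenable groups do not have property~(T), and by
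Remark~\ref{noT} neither do the groups $\Lambda$
in~\cite{joseph2}.

Now suppose that $\Lambda$ has property~(T). We claim that the
projection $X \times \Ahat \to Z$ induces an affine
homeomorphism of $M_\mu$ onto $M_\Lambda(Z)$. Fix $\nu \in
M_\mu$ and $\xi \in D \setminus \{1\}$, and let $m_\xi$ be the
projection to $Z$ of the complex measure $w_\xi \nu$. Invariance
of $\nu$ under $a \in A$ gives $m_\xi = c_{\xi,a} m_\xi$. So
$m_\xi$ vanishes on the open set $\{(y,\chi) : \xi_y(a) \ne
1\}$. By Lemma~\ref{model}(1) these sets cover $Z$ as $a$
varies, so $m_\xi = 0$. It follows that $\nu$ is the product of
its projection to $Z$ with Haar measure on $V$. Conversely, the
product of any member of $M_\Lambda(Z)$ with Haar measure on $V$
is $\Gamma$-invariant. So the induced map is a continuous affine
bijection of compact sets, which proves the claim.

By Theorem~\ref{gw} and the claim, the extreme points of $M_\mu$
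form a compact set. By Lemma~\ref{theta} so do the extreme
points of $T_\mu$. Thus $T_\mu$ is a Bauer simplex, and it has
more than one point by Remark~\ref{two}. This completes the
proof of~(3).
\end{proof}

\appendix
\section{Wreath products with the integers}\label{app}

This appendix concerns $\Lambda = \Z$. We first spell out
Theorem~\ref{main} in one case, and then show that
hypothesis~\eqref{base} is automatic for minimal topologically
free actions.

\subsection{An action of $\Z \wr \Z$}

Let $d = 1$, and choose distinct primes $p_j$ such that $\sum_j
(2j+1)/p_j < 1$. Put $\Lambda_j := p_j\Z$, and let $E_j$ consist
of the residues of $-j, \dots, j$ modulo $p_j$. Then~(J2) holds.
For~(J1), note that a nonzero integer lies outside $\Lambda_j$
for large $j$. Also, a nonzero $a \in A$ lies outside $A_j$ once
$\supp a \subseteq [-j, j]$ and $p_j > \max |a|$. So this is a
Joseph datum in which each $Q_j$ is a $p_j$-group.

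Here $Y = \prod_j \Z/p_j\Z$ and $Z = Y \times \T^\Z$. Let $S$ be
the homeomorphism of $Z$ which adds $1$ to each coordinate of
$y$ and replaces $(\chi_n)_n$ by $(\chi_{n-1})_n$. For $|e| \le
j$, let $R_{j,e}$ be the homeomorphism which fixes $y$,
multiplies $\chi_n$ by $e^{2\pi i/p_j}$ whenever $n \equiv y_j +
e \pmod{p_j}$, and leaves the other coordinates alone. (In the
multiplier, $e^{2\pi i/p_j}$ is the usual root of unity.) These
commuting homeomorphisms generate the dual action, so
Theorem~\ref{main} reads as follows.

\begin{prop}
The traces of $C(X) \rtimes (\Z \wr \Z)$ are given
by~\eqref{formula}, where $\nu$ ranges over the probability
measures on $Y \times \T^\Z$ which are invariant under $S$ and
all the $R_{j,e}$. They form the Poulsen simplex, and they all
agree on $K_0$.
\end{prop}

\begin{remark}
Lemma~\ref{theta} makes it easy to write down extreme traces.
For $z \in \T$ let $\chi^z \in \T^\Z$ be the constant sequence
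with value $z$. The measure $\mu \times \delta_{\chi^z}$ is
ergodic, so there is an extreme trace which vanishes on $f
u_\gamma$ for $\gamma \notin A$ and satisfies
\[
f u_a \mapsto z^{\sum_n a(n)} \int_{\Fix(a)} f \,d\mu.
\]
If $a$ is the indicator function of $\{0\}$, then $\mu(\Fix(a))
= \prod_j \big(1 - (2j+1)/p_j\big) > 0$. So these traces are
distinct for distinct $z$.
\end{remark}

\subsection{Arbitrary minimal topologically free actions}

The next proof uses the fact that $B \wr \Z$ has only countably
many subgroups which are not contained in $A$; compare the study
of lamplighter groups in~\cite{bgk}.

\begin{prop}\label{auto}
Let $B$ be a finitely generated abelian group, and suppose that
$\Gamma = B \wr \Z$ acts minimally and topologically freely on
$X$. Then every $\mu \in M_\Gamma(X)$ satisfies~\eqref{base}.
\end{prop}
\begin{proof}
Let $H$ be a subgroup of $\Gamma$ which is not contained in $A$.
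Its image in $\Z$ is $m\Z$ for some $m \ge 1$. Let $t$ act on
$A$ as the shift. Then $A$ is a finitely generated module over
the Noetherian ring $\Z[t^m, t^{-m}]$, and $H \cap A$ is a
submodule. Module generators for $H \cap A$, together with one
element of $H$ which maps to $m$, generate $H$. So $H$ is
finitely generated, and there are only countably many such
subgroups.

Suppose that $\mu(\Fix(\gamma)) > 0$ for some $\gamma \notin A$.
Then there is a subgroup $H \not\subseteq A$ for which the Borel
set $X_H := \{x : \Stab(x) = H\}$ has positive measure. The sets
$X_{gHg^{-1}} = gX_H$ all have the same measure, and distinct
conjugates give disjoint sets. So $H$ has only finitely many
conjugates $H_1, \dots, H_r$. Let $F_k$ be the set of points
fixed by all of $H_k$. The union of the $F_k$ is closed,
invariant and nonempty, so it equals $X$. Hence one of the
closed sets $F_k$ has nonempty interior. Since $H_k$ is
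nontrivial, this contradicts topological freeness.
\end{proof}

\begin{cor}
Let $B$ be a finitely generated abelian group, suppose that $B
\wr \Z$ acts minimally and topologically freely on $X$, and let
$\mu$ be an ergodic invariant measure. Then $T_\mu$ is a single
point if the action is essentially free for $\mu$, and is the
Poulsen simplex otherwise. If $B = \Z^d$ and the action is
allosteric, then $C(X) \rtimes (B \wr \Z)$ does not have real
rank zero.
\end{cor}
\begin{proof}
The first assertion follows from Proposition~\ref{auto},
Theorem~\ref{poulsen} and Remark~\ref{free}. If the action is
allosteric, then by the ergodic decomposition it fails to be
essentially free for some ergodic measure. Propositions
\ref{auto}~and~\ref{pairing}, applied to that measure, give the
second assertion.
\end{proof}

\end{document}
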